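\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\newtheorem{rmq}[deff]{Remark}
\newtheorem{ex}[deff]{Example}
\theoremstyle{plain}
\newtheorem{thm}[deff]{Theorem}
\newtheorem{cor}[deff]{Corollary}
\newtheorem{prop}[deff]{Proposition}
\newtheorem{lemme}[deff]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Pro}{\mathscr{P}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\tH}{\tilde{H}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\GL}{\mathrm{GL}_2(\mathbb{C})}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{C})}
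\newcommand{\row}{\mathrm{row}}
\newcommand{\col}{\mathrm{col}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wdt}{wd}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\wt}{wt}

\title{The Procesi bundle over the fixed points of a reductive subgroup of $\mathrm{GL}_2(\mathbb{C})$, and the irreducible factors of Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Let $\Gamma$ be any reductive subgroup of $\GL$, finite or not. We show that, over each component of the $\Gamma$-fixed locus of the Hilbert scheme of points in the plane, the fiber of the Procesi bundle is induced from coinvariant algebras and from a fiber over a projective component. For finite subgroups of $\SL$ this is the reduction theorem of Bellamy and Paegelow. To see how far such a reduction can go, we factor the modified Macdonald polynomial $\tH_\lambda(X;q,t)$ into irreducibles, for every partition $\lambda$ and all nonzero complex numbers $q,t$. The factors are those given by the geometry, apart from one family of exceptions at $t=-q$. For finite subgroups of $\SL$ we give a closed character formula for every fiber, including the fibers at isolated fixed points.

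\section{Introduction}
The fibers of the Procesi bundle at monomial ideals have the modified Macdonald polynomials as their bigraded characters \cite{H01}. At an ideal of colength $n$ fixed by a subgroup $\Gamma$ of $\GL$, the fiber is a module over $\Sy_n\times\Gamma$. When $\Gamma$ is finite and contained in $\SL$, Bellamy and Paegelow \cite{BP} proved that this module is induced from the fiber at an isolated fixed point of a smaller Hilbert scheme. Their proof starts from a description of the fixed components by an affine root system, which is special to $\SL$. One may ask what happens for other groups, whether the reduction can be pushed further, and what the remaining fibers are. This article addresses these three questions.

\subsection{Fixed points in the Hilbert scheme}
Let $\Hi_n$ be the Hilbert scheme of $n$ points in $\CC^2$, and let $\sigma_n\colon\Hi_n\to(\CC^2)^n/\Sy_n$ be the Hilbert--Chow morphism. Let $\Gamma\subset\GL$ be a closed reductive subgroup, not necessarily connected. The fixed locus $\Hi_n^\Gamma$ is smooth \cite{Iv}, so its connected components are irreducible. We call a component \emph{punctual} if all its points are subschemes supported at the origin. This includes the point $\Hi_0$. A component is punctual exactly when it is projective, because $\sigma_n$ is projective, has affine target and commutes with scalars.

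Away from the origin, a general fixed subscheme consists of \emph{clusters}. A cluster is a free orbit, or a finite orbit of curvilinear schemes transverse to a reflection line (Definition~\ref{def_cluster}).

\subsection{The Procesi bundle}
Let $\mathcal{X}_n$ be the reduced fiber product of $\Hi_n$ and $(\CC^2)^n$ over $(\CC^2)^n/\Sy_n$. Haiman \cite{H01} proved that the projection $\rho_n\colon\mathcal{X}_n\to\Hi_n$ is finite and flat of degree $n!$. The Procesi bundle is $\Pro^n=\rho_{n*}\mathcal{O}_{\mathcal{X}_n}$. Its fiber $\Pro^n_{|I}$ is the coordinate ring of the finite subscheme $\rho_n^{-1}(I)$ of $(\CC^2)^n$.

\begin{thmA}
Let $\Gamma\subset\GL$ be reductive and let $\cC$ be a component of $\Hi_n^\Gamma$. There is a unique punctual component $\cC_0\subset\Hi_g^\Gamma$, with $g\le n$, such that a general point $Z$ of $\cC$ is the disjoint union of a point of $\cC_0$ and of clusters. Let $\bp\in(\CC^2)^n$ lie over $\sigma_n(Z)$, and let $S_\bp$ be its stabilizer in $\Sy_n\times\Gamma$. Then, for all $I\in\cC$ and $I_0\in\cC_0$,
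\[
\Pro^n_{|I}\simeq\Ind_{S_\bp}^{\Sy_n\times\Gamma}\Big(\Pro^g_{|I_0}\otimes\bigotimes_{v\in\Supp Z\setminus\{0\}}\mathrm{Co}_v\Big),
\]
where $\mathrm{Co}_v$ is the coinvariant algebra of the symmetric group on $\{i\mid\bp_i=v\}$.
\end{thmA}

If $\Gamma$ is a finite subgroup of $\SL$, then $\cC_0$ is a point and each $\mathrm{Co}_v$ is $\CC$, and one recovers the main theorem of \cite{BP}. We follow the strategy of that paper, which is to move to a general point and apply Haiman's local product structure of $\mathcal{X}_n$. A deformation argument replaces the root system.

\subsection{The irreducible factors of Macdonald polynomials}
Most of our work goes into deciding whether the fibers over punctual components factor any further. Fix $q,t\in\CC^\times$. The diagram of a partition $\lambda$ is $\{(i,j)\in\ZZ_{\ge0}^2\mid i<\lambda_{j+1}\}$. The \emph{weights} of $\lambda$ form the multiset
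\[
\W(\lambda)=\sum_{(i,j)\in\lambda}[q^it^j]\in\ZZ[\CC^\times].
\]
Let $a=\ord(q)$ and $b=\ord(t)$ be the multiplicative orders, possibly infinite. A \emph{block} is a nonempty finite rectangle with either $a$ columns and at most $\ord(t^a)$ rows, or $b$ rows and at most $\ord(q^b)$ columns. A partition $\kappa$ is a \emph{$(q,t)$-core} if $\W(\kappa)$ is not of the form $\W(\nu)+\W(\beta)$ with $\nu$ a partition and $\beta$ a block.

\begin{thmB}
Let $q,t\in\CC^\times$ and let $\lambda$ be a partition. There are a $(q,t)$-core $\kappa$ and blocks $\beta_1,\dots,\beta_N$ with $\W(\lambda)=\W(\kappa)+\sum_i\W(\beta_i)$, and these summands are unique up to order. At the point $(q,t)$ one has
\[
\tH_\lambda=\tH_\kappa\,\tH_{\beta_1}\cdots\tH_{\beta_N}.
\]
Every nonconstant factor on the right is irreducible in $\CC[p_1,p_2,\dots]$, with exactly the following exceptions. Up to exchanging $q$ with $t$ and transposing, $q$ has even order $2c\geq6$, $t=-q$ and $\W(\kappa)=\W(c,c,1)$. In that case $\tH_\kappa$ has two irreducible factors:
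\begin{equation}\label{eq_exc}
\tH_\kappa=\tfrac12\,p_1\cdot\big((1+q^2)\tH_{(c,c)}+(1-q^2)p_{2c}\big).
\end{equation}
\end{thmB}

Thus, for a group topologically generated by one element, Theorem A accounts for every factorization of the character of a fiber except \eqref{eq_exc}. The smallest exception is $\tH_{(3,3,1)}$ at $q=e^{i\pi/3}$, $t=-q$.

Several cases of the product formula were known. Lascoux, Leclerc and Thibon \cite{LLT} found its prototype for Hall--Littlewood functions. Descouens and Morita \cite{DM} proved it for $t$ a root of unity and $q$ generic, and computed the rectangular factors. The case where $t=q^{-1}$ is a root of unity is the type $A$ corollary of \cite{BP}. For coinvariant algebras see \cite{MN,BLM}, and for related cyclic sieving results see \cite{Oh}. When $qt=1$, the irreducibility statement amounts to the classical irreducibility of Schur functions. To our knowledge, the general irreducibility statement and the exceptions \eqref{eq_exc} are new.

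On the geometric side, we use the irreducibility of multigraded Hilbert schemes of the plane, due to Maclagan and Smith \cite{MS}. Splitting a fixed subscheme along its support is a standard method, used recently in \cite{Gao}. Notions of core for abelian group actions are also discussed in \cite{BG}.

\subsection{Consequences for finite groups}
For a finite subgroup of $\SL$, Corollary~\ref{cor_char} expresses the character of every fiber through hook lengths and characters of symmetric groups. In particular it computes the fibers at isolated fixed points, which are the input to the theorem of \cite{BP}. It also answers the question in type $D$ with which that paper ends (Corollary~\ref{cor_D}).

For a finite subgroup of $\GL$, Corollary~\ref{cor_opt} gives the exact number of free orbits that can be split off a fiber in the Grothendieck ring. For every group of type $D$ or $E$, there are components where this exceeds the number found in \cite{BP}.

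\subsection{Notation}
We write $R=\CC[x,y]$ and identify ideals with subschemes. Let $\cR(G)$ be the Grothendieck ring of finite-dimensional rational $G$-modules. Induction from Young subgroups, together with the tensor product of $\Gamma$-modules, makes $\cR_\Gamma=\bigoplus_n\cR(\Sy_n\times\Gamma)$ a ring. It is the ring of symmetric functions with coefficients in $\cR(\Gamma)$. Put $\Lambda=\CC[p_1,p_2,\dots]$. Each $\gamma\in\Gamma$ gives a ring morphism
\[
\Fr_\gamma\colon\cR_\Gamma\to\Lambda,\qquad [V]\mapsto\frac1{n!}\sum_{w\in\Sy_n}\mathrm{tr}\big((w,\gamma),V\big)\,p_{\mathrm{type}(w)}.
\]
The notation $F[A]$ means plethystic substitution, carried out before numerical values are given to the letters. For example, $p_k[X+(t-1)z]=p_k+(t^k-1)z^k$. The symbol $\doteq$ means equality up to a nonzero scalar. We write $h(\square)$ for a hook length, $n(\lambda)=\sum(i-1)\lambda_i$, and $\mu_m$ for the group of $m$th roots of unity.

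Section~\ref{sec_comp} describes the components of $\Hi_n^\Gamma$. Theorem A is proved in Section~\ref{sec_red} and Theorem B in Section~\ref{sec_mac}. Section~\ref{sec_fin} treats finite groups.

\section{Clusters and irreducible components of $\Hi_n^\Gamma$}\label{sec_comp}

Let $v\in\CC^2\setminus\{0\}$ have a finite orbit. Its stabilizer $\Gamma_v$ has finite index, so it is reductive. Hence there are linear coordinates $(x_v,y_v)$ such that $v=(1,0)$, the function $x_v$ is $\Gamma_v$-invariant, and $\Gamma_v$ acts on $y_v$ by a faithful character $\tau_v$. Put $e_v=|\Gamma_v|\in\{1,2,\dots,\infty\}$. These coordinates are unique up to scaling $y_v$ when $e_v>1$.

\begin{deff}\label{def_cluster}
A \emph{cluster} is the union of the $\Gamma$-translates of $V(x_v-1,y_v^j)$, where either $j=e_v=1$ or $1\le j<e_v$. Clusters of the first kind are the free orbits, and they all have the same \emph{type}. The type of a cluster of the second kind consists of $j$ and the $\Gamma$-orbit of the line $\CC v$.
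\end{deff}

Let $\cC_0$ be a punctual component and let $\mathbf r=(r_\theta)$ be a finitely supported family of nonnegative integers indexed by the types. Let $U(\cC_0,\mathbf r)$ be the set of disjoint unions of a point of $\cC_0$ and of $r_\theta$ clusters of type $\theta$, for each $\theta$.

\begin{prop}\label{prop_comp}
Each $U(\cC_0,\mathbf r)$ is a dense open subset of a component of $\coprod_n\Hi_n^\Gamma$. Every component arises from exactly one pair $(\cC_0,\mathbf r)$.
\end{prop}

\begin{proof}
Let $Z\in\Hi_n^\Gamma$, and let $Z_v$ be its part at $v$, of length $n_v$. On the open set of disjoint tuples, the union map $\prod_v\Hi_{n_v}\dashrightarrow\Hi_n$ is \'etale. It is equivariant if $\Gamma$ permutes the factors as it permutes $\Supp Z$. Fixed loci are smooth, with tangent spaces given by invariants, so the induced map on fixed loci is \'etale as well. Hence $\Hi_n^\Gamma$ is, \'etale locally at $Z$, the product
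\begin{equation}\label{eq_local}
\Hi_{n_0}^\Gamma\times\prod_{v}\Hi_{n_v}^{\Gamma_v},
\end{equation}
where $v$ now runs over representatives of the nonzero orbits in $\Supp Z$.

Suppose $1\le j<e_v$. The coordinate ring of a $\Gamma_v$-fixed scheme near $V(x_v-1,y_v^j)$ has character $1+\tau_v+\dots+\tau_v^{j-1}$. The trivial character occurs once and $\tau_v^j$ does not occur, so this scheme is $V(x_v-c,y_v^j)$ for some $c$. Also, a point near a free orbit has a free orbit. By \eqref{eq_local}, the set $U(\cC_0,\mathbf r)$ is therefore open. It is irreducible, being the image of a nonempty open subset of a product of $\cC_0$, planes and lines. Different pairs give disjoint sets.

It remains to show that a given component $\cC$ meets one of these sets. Choose $Z\in\cC$ with as many nonzero support points as possible. By \eqref{eq_local}, all points near $Z_0$ in $\Hi_{n_0}^\Gamma$ are supported at the origin, and all points near $Z_v$ in $\Hi_{n_v}^{\Gamma_v}$ have a single support point. Both conditions are closed, so they hold on the whole components through $Z_0$ and $Z_v$. In particular the component of $Z_0$ is punctual.

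The component of $Z_v$ is stable under the diagonal torus in the coordinates $(x_v,y_v)$, so it contains a monomial ideal. Let $j_0,j_1,\dots$ be the column lengths of that ideal. It is the limit as $\varepsilon\to0$ of the $\Gamma_v$-fixed schemes $\coprod_iV(x_v-i\varepsilon,y_v^{j_i})$. So it has a single column, and equals $(x_v,y_v^j)$ with $j=n_v$. If $j\ge e_v$, it is also the limit of the ideals $(x_v,y_v^{j-e_v}(y_v^{e_v}-\varepsilon))$, which forces $j=e_v=1$. If $j<e_v$, the character argument above gives $Z_v=V(x_v-1,y_v^j)$. In both cases $\Gamma Z_v$ is a cluster.
\end{proof}

\begin{rmq}\label{rmq_sl}
Let $\Gamma\subset\SL$. Then $\tau_v$ is trivial, so every cluster is a free orbit. Moreover, punctual components are points. Indeed, a component is symplectic and the scalars act on the form with weight $2$. At a point fixed by the scalars, the tangent weights thus come in pairs with sum $2$. But a smooth projective variety has a fixed point without positive tangent weights \cite{BB}. It follows that a component whose general point contains $r$ free orbits has dimension $2r$.
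\end{rmq}

\section{The Reduction Theorem}\label{sec_red}

Fix a component $\cC$ with data $(\cC_0,\mathbf r)$, where $\cC_0\subset\Hi_g^\Gamma$. Choose $Z\in U(\cC_0,\mathbf r)$ and $\bp$ over $\sigma_n(Z)$, and put $N_v=\{i\mid\bp_i=v\}$. For $v\ne0$ in $\Supp Z$, consider the subscheme of $(\CC^2)^{N_v}$ on which every copy of $x_v$ equals $1$ and all symmetric polynomials of positive degree in the copies of $y_v$ vanish. Its coordinate ring is the coinvariant algebra $\mathrm{Co}_v$.

An element $(w,\gamma)$ of $S_\bp$ maps $N_v$ to $N_{\gamma v}$ and $\mathrm{Co}_v$ to $\mathrm{Co}_{\gamma v}$. It acts on fibers over $\cC_0$ through $(w|_{N_0},\gamma)$. Finally, let $\Pi_\theta\in\cR_\Gamma$ be the class of the Procesi fiber at a cluster of type $\theta$.

\begin{thm}\label{thm_red}
For all $I\in\cC$ and $I_0\in\cC_0$,
\[
\Pro^n_{|I}\simeq\Ind_{S_\bp}^{\Sy_n\times\Gamma}\Big(\Pro^g_{|I_0}\otimes\bigotimes_{v\neq0}\mathrm{Co}_v\Big)
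\qquad\text{and}\qquad
[\Pro^n_{|I}]=[\Pro^g_{|I_0}]\prod_\theta\Pi_\theta^{r_\theta}\ \text{ in }\cR_\Gamma .
\]
\end{thm}

Together with Proposition~\ref{prop_comp}, this is Theorem A. Two lemmas precede the proof.

\begin{lemme}\label{lem_prod}
Let $Y=Y_1\sqcup\dots\sqcup Y_k$, with $Y_i$ of length $n_i$. Then $\rho_n^{-1}(Y)$ is the disjoint union of the translates of $\prod_i\rho_{n_i}^{-1}(Y_i)$ indexed by $\Sy_n/\prod_i\Sy_{n_i}$, as a subscheme of $(\CC^2)^n$.
\end{lemme}

\begin{proof}
Let $U\subset\prod\Hi_{n_i}$ be the set of disjoint tuples and $u\colon U\to\Hi_n$ the union map. Consider the open subset of $\mathcal X_n$ on which points belonging to different factors of $\prod(\CC^2)^{n_i}$ are distinct. By \cite[Lemma 3.3.1]{H01}, it is isomorphic over $(\CC^2)^n$ to the preimage of $U$ in $\prod\mathcal X_{n_i}$, and $\rho_n$ becomes $u\circ\prod\rho_{n_i}$. Since $u$ is \'etale, $(Y_i)_i$ is a reduced isolated point of $u^{-1}(Y)$. So $\prod\rho_{n_i}^{-1}(Y_i)$ is an open subscheme of the finite scheme $\rho_n^{-1}(Y)$. Its translates are disjoint and contain all the points.
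\end{proof}

\begin{lemme}\label{lem_curv}
For $v\neq0$ in $\Supp Z$, the Procesi fiber at $Z_v=V(x_v-1,y_v^j)$ is $\mathrm{Co}_v$.
\end{lemme}

\begin{proof}
As $\mathcal X_j$ is reduced, each of its $j$ projections to $\Hi_j\times\CC^2$ factors through the universal subscheme. So every copy of $x_v$ equals $1$ on $\rho_j^{-1}(Z_v)$. Symmetric polynomials are constant on this fiber. Its coordinate ring is thus a quotient of $\mathrm{Co}_v$, and both have dimension $j!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_red}]
The reductive group $\Sy_n\times\Gamma$ acts fiberwise on $\Pro^n|_\cC$, which is therefore a sum of isotypic subbundles. So all fibers over $\cC$ are isomorphic modules. The same holds over $\cC_0$, and it shows that $\Pi_\theta$ depends only on $\theta$. We may take $I=Z$ and $I_0=Z_0$.

The points of $\rho_n^{-1}(Z)$ form a single orbit, so its coordinate ring is induced from the local ring at $\bp$. By Lemmas~\ref{lem_prod} and~\ref{lem_curv}, that local ring is $\Pro^g_{|Z_0}\otimes\bigotimes\mathrm{Co}_v$. This is an equality of quotients of $\CC[(\CC^2)^n]$, so it respects $S_\bp$. The second formula follows by applying Lemma~\ref{lem_prod} to the decomposition of $Z$ into $Z_0$ and its clusters.
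\end{proof}

\section{Combinatorial consequences for Macdonald polynomials}\label{sec_mac}

We use the following identities, in which $q,t$ are indeterminates. Put $M=(1-q)(1-t)$ and $D_\lambda=M\sum_{(i,j)\in\lambda}q^it^j-1$, and let $P_\lambda$ be the monic Macdonald function. Then
\begin{align}
\tH_\lambda[(t-1)X]&=\prod_{\square\in\lambda}\big(t^{\leg(\square)+1}-q^{\arm(\square)}\big)\,P_\lambda(X;q,t^{-1}),\label{eq_P}\\
\tH_\lambda[1-u]&=\prod_{(i,j)\in\lambda}(1-uq^it^j),\label{eq_ev}\\
\tH_\lambda[\xi+D_\mu]\prod_{(i,j)\in\mu}(\xi-q^it^j)&=\tH_\mu[\xi+D_\lambda]\prod_{(i,j)\in\lambda}(\xi-q^it^j),\label{eq_dual}\\
\tH_\lambda(X;q,q^{-1})&=q^{-n(\lambda)}\prod_{\square\in\lambda}(1-q^{h(\square)})\;s_\lambda\Big[\frac X{1-q}\Big].\label{eq_schur}
\end{align}
For \eqref{eq_P} and \eqref{eq_schur} see \cite[Section 3.5]{H03}. Identity \eqref{eq_dual} is Macdonald--Koornwinder duality in the form of \cite{GHT}, and \eqref{eq_ev} is the case $\mu=\emptyset$.

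From now on $q,t\in\CC^\times$. Let $\gamma$ act on $R$ by $x\mapsto qx$, $y\mapsto ty$, and let $\Gamma$ be the Zariski closure of $\langle\gamma\rangle$. If $\gamma$ has finite order $m$, then $\langle q,t\rangle=\mu_m$ and we put $\delta=\sum_{\chi\in\mu_m}[\chi]$. Every statement below has a mirror image, obtained by exchanging $x$ with $y$, $q$ with $t$ and rows with columns. We use both versions.

\subsection{Cores and blocks}

For $I\in\Hi_n^\Gamma$, let $\W(I)$ be the multiset of eigenvalues of $\gamma$ on $R/I$. It is constant on a component $\cC$, and we write $\W(\cC)$ for it. By \cite[Theorem 1.1]{MS}, the homogeneous ideals of $R$ with a given Hilbert function, for any grading by an abelian group, form an irreducible family. So \emph{$\W(\cC)$ determines $\cC$}.

Each component contains a monomial ideal $I_\lambda$. Haiman's theorem \cite[Theorem 4.1.5]{H03} then gives
\[
f_\cC:=\Fr_\gamma[\Pro^n_{|I}]=\tH_\lambda(X;q,t)\qquad\text{for all }I\in\cC\text{ and all }\lambda\text{ with }\W(\lambda)=\W(\cC).
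\]

\begin{lemme}\label{lem_simple}
Let $F\in\Lambda$ be homogeneous of degree $j\geq 1$. If $F[1-u]$ has a simple zero at $u=1$, then $p_j$ occurs in $F$ and $F$ is irreducible. This applies to $\tH_\mu$ if $1$ occurs exactly once in $\W(\mu)$.
\end{lemme}

\begin{proof}
A product of $k$ power sums, evaluated at $1-u$, vanishes to order $k$ at $u=1$. So $p_j$ occurs in $F$, whereas it cannot occur in a product of two forms of lower degree. The last claim follows from \eqref{eq_ev}.
\end{proof}

\begin{cor}\label{cor_fact}
A partition is a $(q,t)$-core if and only if its component is punctual. The decomposition of $\W(\lambda)$ in Theorem B exists and is unique, and $\tH_\lambda=\tH_\kappa\prod\tH_{\beta_i}$. Each $\tH_{\beta_i}$ is irreducible, and it equals $p_m$ if $\W(\beta_i)=\delta$.
\end{cor}

\begin{proof}
The clusters are the schemes $V(x^a-c,y^j)$ with $c\ne0$ and $j<\ord(t^a)$, their mirror images, and the free orbits. A free orbit has weights $\delta$, as does the rectangle with $a$ columns and $\ord(t^a)=m/a$ rows. So the weight multisets of clusters are exactly those of blocks. Since $\W$ determines the component, the first two assertions follow from Proposition~\ref{prop_comp} and Theorem~\ref{thm_red}.

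The weights of a block are distinct, so Lemma~\ref{lem_simple} gives irreducibility. The Procesi fiber at a free orbit is the permutation module on its orderings, and $(w,\gamma)$ fixes an ordering only if $w$ is an $m$-cycle. Its character is thus a multiple of $p_m$. Setting $u=0$ in \eqref{eq_ev} shows that the multiple is $1$.
\end{proof}

Call a component $\cE$ \emph{exceptional} if $t=-q$, the order $m$ of $\gamma$ is finite and at least $6$, and
\[
\W(\cE)=\delta+[1]+[q^2]-[-1].
\]
Here $m$ is even and $q^4\neq1$. The definition is symmetric in $q$ and $t$. With Corollary~\ref{cor_fact} and Lemma~\ref{lem_exc} below, the next result completes Theorem B.

\begin{thm}\label{thm_irr}
Let $\cC\subset\Hi_n^\Gamma$ be punctual, with $n\ge1$. If $\cC$ is not exceptional, then $f_\cC$ is irreducible.
\end{thm}

The proof occupies the rest of the section. By removing rows and columns we will show that a reducible $f_\cC$ is divisible by $p_1$. Duality will tell us when that happens.

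\subsection{Removing a row or a column}

\begin{deff}
Let $F\in\Lambda$ be nonzero and homogeneous. Its \emph{width} $\wdt(F)$ is the degree in $z$ of $F[X+(t-1)z]$, and $F^\row\in\Lambda$ is the leading coefficient. Its \emph{height} $\hgt(F)$ and $F^\col$ are defined in the same way from $F[X+(q-1)z]$. Put $\partial(F)=\hgt(F)-\hgt(F^\row)$.
\end{deff}

On products, $\wdt$, $\hgt$ and $\partial$ are additive, while $F^\row$ and $F^\col$ are multiplicative. Note that $\deg F^\row=\deg F-\wdt(F)$ and $\deg F^\col=\deg F-\hgt(F)$.

\begin{lemme}\label{lem_corner}
One has $\partial(F)\ge0$. Equality holds if and only if $\wdt(F^\col)=\wdt(F)$, and then $q^{\wdt(F)}=t^{\hgt(F)}$.
\end{lemme}

\begin{proof}
The polynomial $\Phi(z,z')=F[X+(t-1)z+(q-1)z']$ has degree $\wdt(F)$ in $z$ and degree $\hgt(F)$ in $z'$. Its leading coefficient in $z$ is $F^\row[X+(q-1)z']$, so $\partial(F)\geq0$. Each of the two equalities says that the monomial $z^{\wdt(F)}z'^{\,\hgt(F)}$ occurs in $\Phi$. In that case, compare leading coefficients in
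\[
\Phi(qz,z)=F[X+(qt-1)z]=\Phi(z,tz).\qedhere
\]
\end{proof}

\begin{lemme}\label{lem_branch}
Let $\bar\lambda=(\lambda_2,\lambda_3,\dots)$. The polynomial $\tH_\lambda[X+(t-1)z]$ has degree at most $\lambda_1$ in $z$, and the coefficient of $z^{\lambda_1}$ is
\[
\prod_{\square\text{ in the first row}}\big(t^{\leg(\square)+1}-q^{\arm(\square)}\big)\;\tH_{\bar\lambda}.
\]
Moreover, $\tH_{\bar\lambda}[1-u]$ divides $\tH_\lambda[1-u+(t-1)z]$ in $\CC[u,z]$.
\end{lemme}

\begin{proof}
First let $q,t$ be indeterminates. The branching rule \cite[VI.7]{Mac} gives $P_\lambda[X+z]=\sum_\nu\psi_{\lambda/\nu}z^{|\lambda/\nu|}P_\nu$, where $\lambda/\nu$ runs over horizontal strips. Every such $\nu$ contains $\bar\lambda$, and $\psi_{\lambda/\bar\lambda}=1$ because the $P_\lambda$ are monic. By \eqref{eq_P} and \eqref{eq_ev}, all the claims hold over $\mathbb{Q}(q,t)$. Since $\tH_{\bar\lambda}[1-u]$ has constant term $1$, the divisibility holds over $\mathbb{Q}[q,t]$. We can then specialize.
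\end{proof}

\begin{prop}\label{prop_row}
Let $\cC\subset\Hi_n^\Gamma$ be punctual, with $n\ge1$, and put $f=f_\cC$.
\begin{enumerate}[label=\rm(\roman*)]
\item Every nonconstant factor of $f$ has positive width and height. In particular $q,t\ne1$.
\item One has $\wdt(f)=\min_{I\in\cC}\dim R/(I,y)$ and $\hgt(f)=\min_{I\in\cC}\dim R/(I,x)$.
\item There is a punctual component $\bar\cC$ with $f^\row\doteq f_{\bar\cC}$ and
\[
\W(\cC)=[t]\,\W(\bar\cC)+\sum_{0\le i<\wdt(f)}[q^i].
\]
Moreover $\partial(f)\le1$.
\item For every factor $F$ of $f$, the polynomial $F^\row[1-u]$ divides $F[1-u+(t-1)z]$.
\end{enumerate}
\end{prop}

\begin{proof}
The tangent space to $\Hi_n$ at $I_\lambda$ has torus character
\begin{equation}\label{eq_tan}
\sum_{\square\in\lambda}\big(q^{\arm(\square)}t^{-\leg(\square)-1}+q^{-\arm(\square)-1}t^{\leg(\square)}\big),
\end{equation}
see \cite[Chapter 5]{Nak}. The diagonal torus of $\SL$ acts on these two terms with weights $h(\square)$ and $-h(\square)$, and its fixed points are the monomial ideals. Since $\cC$ is smooth and projective, it has a fixed point $I_\lambda$ without positive tangent weights \cite{BB}. The tangent space to $\cC$ is the $\gamma$-invariant part of \eqref{eq_tan}, so
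\begin{equation}\label{eq_hook}
t^{\leg(\square)+1}\ne q^{\arm(\square)}\quad\text{for all }\square\in\lambda.
\end{equation}
Fix this $\lambda$ and put $k=\lambda_1$. By Lemma~\ref{lem_branch}, $\wdt(f)=k$ and $f^\row\doteq\tH_{\bar\lambda}$.

(i) By \eqref{eq_P} and \eqref{eq_hook}, the monomial symmetric function of $\lambda$ occurs in $f[(t-1)X]$, which is therefore nonzero. A nonconstant factor $F$ of width zero would satisfy $F[(t-1)(z_1+\dots+z_N)]=F[0]=0$ for all $N$, a contradiction.

(ii) We have $\dim R/(I_\lambda,y)=k$. Let $I\in\cC$. As $I$ is supported at the origin, the associated graded ring of $R/I$ for the $y$-adic filtration is $R/I_\nu$ for a partition $\nu$ with $\nu_1=\dim R/(I,y)$. Since $\W(\nu)=\W(\cC)$, we have $f=\tH_\nu$. Lemma~\ref{lem_branch} gives $k\le\nu_1$.

(iii) Let $\bar\cC$ be the component of $I_{\bar\lambda}$. The formulas for $f^\row$ and $\W(\cC)$ are clear. Let $J$ be a general point of $\bar\cC$. By semicontinuity, $\dim R/(J,y)\le\lambda_2\le k$. So $J$ contains an eigenvector $\varphi$ of $\gamma$ such that $\varphi(x,0)$ is monic of degree $k$. Put $I=yJ+(\varphi)$; this is the basic double link of liaison theory. Since $y$ and $\varphi$ are coprime, $(I:y)=J$, and there is an exact sequence
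\[
0\longrightarrow R/J\xrightarrow{\ y\ }R/I\longrightarrow\CC[x]/(\varphi(x,0))\longrightarrow0 .
\]
Thus $\W(I)=\W(\lambda)$ and $I\in\cC$. As $I\subset J$, the scheme $V(J)$ is supported at the origin, so $\bar\cC$ is punctual. Reducing the sequence modulo $x$ gives $\dim R/(I,x)\le\dim R/(J,x)+1$. Now apply (ii) to $\cC$ and to $\bar\cC$ (it is trivial for $\Hi_0$). Since $J$ is general, we get $\hgt(f)\le\hgt(f^\row)+1$.

(iv) Write $f=FG$. The polynomials $F^\row[1-u]$ and $G^\row[1-u]$ are nonzero by \eqref{eq_ev}. So $F[1-u+(t-1)z]/F^\row[1-u]$ and its analogue for $G$ are monic polynomials in $z$ over $\CC(u)$. Their product lies in $\CC[u][z]$ by Lemma~\ref{lem_branch}. By Gauss's lemma, so does each of them.
\end{proof}

\begin{cor}\label{cor_const}
In the same setting, let $f=FG$ with $F,G$ nonconstant and $F^\row$ constant. Then $\hgt(F)=1$, $\partial(G)=0$, $q^{\wdt(G)}=t^{\hgt(G)}$, and $G^\col$ is nonconstant.
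\end{cor}

\begin{proof}
We have $\partial(F)=\hgt(F)\ge1$ and $\partial(F)+\partial(G)\le1$. Now use Lemma~\ref{lem_corner}, which also gives $\wdt(G^\col)=\wdt(G)\ge1$.
\end{proof}

\subsection{Divisibility by $p_1$}

\begin{lemme}\label{lem_exc}
Let $t=-q$ and $m=2c\ge6$. The exceptional component $\cE$ exists and is punctual. One has $f_\cE=p_1G_\cE$, where $G_\cE$ is irreducible of width and height $2$. One of $q,t$ has order $m$. If $q$ does, then $\W(\cE)=\W(c,c,1)$ and $f_\cE$ is given by \eqref{eq_exc}.
\end{lemme}

\begin{proof}
One of $q$ and $-q$ has even order, and it generates $\mu_m$. By symmetry we assume that it is $q$. Then $q^c=-1$ and $t=q^{c+1}$, so $(c,c,1)$ has the required weights.

Suppose $\W(\cE)=\W(\nu)+\W(\beta)$ with $\beta$ a block. Since $-1$ does not occur in $\W(\cE)$, the order of $t$ is odd, hence equal to $c$, and $\beta$ is a single column. Its weights are the even powers of $q$. The only even powers left in $\W(\nu)$ are $1$ and $q^2$, so $t$ is not a weight of $\nu$. Then $\nu$ is a row of length $c+1$ and has the weight $-1$, a contradiction. Hence $\cE$ is punctual.

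For indeterminate $q,t$, the Pieri rule \cite[VI.6]{Mac} shows that $p_1\tH_{(c,c)}$ is a combination of $\tH_{(c+1,c)}$ and $\tH_{(c,c,1)}$. The coefficients are read off from \eqref{eq_ev}:
\[
(q^c-t^2)\,p_1\tH_{(c,c)}=(1-t^2)\tH_{(c+1,c)}+(q^c-1)\tH_{(c,c,1)}.
\]
At our values, $\W(c+1,c)=\delta+[1]$, so $\tH_{(c+1,c)}=p_1p_{2c}$ by Corollary~\ref{cor_fact}. This gives \eqref{eq_exc}. The weight $1$ occurs twice in $\W(\cE)$, so $G_\cE$ is irreducible by Lemma~\ref{lem_simple}.

The partition $(c,c,1)$ has three rows. The component $\cE$ also contains a partition with three columns, namely the transpose of $(c,c,1)$ if $t^c=-1$, and the transpose of $(c+1,c-1,1)$ if $t^c=1$. So $f_\cE$ has width and height at most $3$, and those of $G_\cE$ lie in $\{1,2\}$. Corollary~\ref{cor_const} gives $q^{\wdt(G_\cE)}=t^{\hgt(G_\cE)}$. As $q\ne t$, $q^2\ne t$ and $q\ne t^2$, both equal $2$.
\end{proof}

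To find all cores with $p_1\mid\tH_\lambda$, we evaluate at alphabets on which $p_1$ vanishes. In the next definition and the two lemmas after it, $\gamma$ has finite order $m$ and none of $q$, $t$, $qt$ equals $1$.

\begin{deff}
Put $\xi_\mu=-D_\mu(q,t)\in\CC$. A partition $\mu$ is a \emph{test partition} if $|\xi_\mu|\ne1$ and $1$ occurs exactly once in $\W(\mu)$.
\end{deff}

The function $p_1[\xi+D_\mu]$ vanishes at $\xi=\xi_\mu$. For a test partition, $\xi_\mu$ is not a root of unity. Hence \eqref{eq_dual} gives
\begin{equation}\label{eq_test}
\tH_\mu[\xi+D_\lambda]\big|_{\xi=\xi_\mu}=0\qquad\text{if }p_1\mid\tH_\lambda\text{ and }\mu\text{ is a test partition}.
\end{equation}
For a rectangle $\mu$ with $i$ columns and $k$ rows, $\xi_\mu=q^i+t^k-q^it^k$, and
\begin{equation}\label{eq_rect}
1-|\xi_\mu|^2=q^{-i}t^{-k}(1-q^i)(1-t^k)(q^i+t^k).
\end{equation}

\begin{lemme}\label{lem_test}
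Let $j\ge2$ divide $m$, with $q^j\ne1$ and $t^j\ne1$. Then there is a test partition of size $j$.
\end{lemme}

\begin{proof}
Suppose there is none. Put $i=\gcd(j,a)$ and $k=j/i$. Then $k$ divides $m/a$, so the rectangle with $i$ columns and $k$ rows lies in a block and has distinct weights. As $q^i,t^k\neq1$, equation \eqref{eq_rect} forces $q^i=-t^k$. Call this number $\eta$.

If $k\ge2$, move the corner box $(i-1,k-1)$ to $(i,0)$ to get a partition $\mu'$. If $i\ge2$, move it to $(0,k)$ to get $\mu''$. In both, the weight $1$ still occurs once. Since $\overline M=M/qt$, we find
\[
\xi_{\mu'}=\eta^2(1-\overline M)-\eta M,\qquad\xi_{\mu''}=\eta^2(1-\overline M)+\eta M .
\]

Assume first that $i,k\ge2$. Both numbers have modulus $1$, so $|1-M|^2+|M|^2=1$. This equation also holds for all Galois conjugates of $M$, since they lie in a cyclotomic field. The nonzero algebraic integer $M$ has a conjugate of modulus at least $1$, so $M=1$. Then $qt=M/\overline M=1$, which was excluded.

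Otherwise the rectangle is a column or a row. By symmetry we treat the column, so that $q=-t^j$. Put $\tau=t-t^{-1}$. It is purely imaginary, and it is nonzero because $t=-1$ would give $q=1$. Now $\xi_{\mu'}=q(q+(1-q)\tau)$, and
\[
|\xi_{\mu'}|^2-1=q^{-1}(1-q)\tau\,\big(1+q+(1-q)\tau\big).
\]
The last factor must vanish, that is,
\[
(1-q)(1-\tau)=2 .
\]
Thus $|1-q|^2(1+|\tau|^2)=4$, and every Galois conjugate of $q$ satisfies $|1-q|^2\ge4/5$. As $4\sin^2(\pi/7)<4/5$, we get $a\le6$. The case $a=2$ gives $\tau=0$. For $a=3$ or $5$, the element $1-q$ has norm $a$ and cannot divide $2$. Two cases remain.
\begin{itemize}
\item If $a=4$, then $|\tau|^2=1$, so $t$ has order $m=12$. As $t^j=-q$ has order $4$, $j=3$.
\item If $a=6$, then $|\tau|^2=3$, so $t^6=1$ and $m=6$. As $t^j=-q$ has order $3$, $j=2$.
\end{itemize}
In both cases $j<a$, so the row $(j)$ has distinct weights, and \eqref{eq_rect} forces $t=-q^j$. In the first case this contradicts the order of $t$. In the second it gives $qt=1$.
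\end{proof}

\begin{lemme}\label{lem_unique}
Let $\lambda,\nu$ be $(q,t)$-cores such that $p_1$ divides $\tH_\lambda$ and $\tH_\nu$. If $D_\lambda(q,t)=D_\nu(q,t)$, then $\W(\lambda)=\W(\nu)$.
\end{lemme}

\begin{proof}
Suppose that $D_\lambda(q^j,t^j)\ne D_\nu(q^j,t^j)$ for some $j\geq1$, and take $j$ minimal. Then $j\ge2$, $q^j\ne1$ and $t^j\ne1$. The pair $(q^j,t^j)$ is Galois conjugate to $(q^d,t^d)$ with $d=\gcd(j,m)$, so $j$ divides $m$. Let $\mu$ be a test partition of size $j$. By Lemma~\ref{lem_simple}, $\tH_\mu$ is a nonzero multiple of $p_j$ plus a polynomial in $p_1,\dots,p_{j-1}$. Subtracting the equations \eqref{eq_test} for $\lambda$ and $\nu$ gives $D_\lambda(q^j,t^j)=D_\nu(q^j,t^j)$, a contradiction.

It follows that $(1-[q])(1-[t])(\W(\lambda)-\W(\nu))=0$ in $\ZZ[\mu_m]$. View $\W(\lambda)-\W(\nu)$ as a function $\phi\colon\mu_m\to\ZZ$. Then
\[
\phi(\alpha\beta)=\phi(\alpha)+\phi(\beta)-\phi(1)\qquad(\alpha\in\langle q\rangle,\ \beta\in\langle t\rangle).
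\]
On the finite group $\langle q\rangle\cap\langle t\rangle$, the function $\phi-\phi(1)$ is a morphism to $\ZZ$, so it vanishes. Hence $\phi$ is the sum of an integer-valued function on $\mu_m/\langle t\rangle$ and one on $\mu_m/\langle q\rangle$. Each coset of $\langle q\rangle$ or $\langle t\rangle$ is the weight multiset of a block, or a difference of two such. So $\W(\lambda)$ and $\W(\nu)$ become equal after adding blocks to both. The uniqueness in Corollary~\ref{cor_fact} finishes the proof.
\end{proof}

We return to arbitrary $q,t\in\CC^\times$.

\begin{prop}\label{prop_p1}
Let $\cC\subset\Hi_n^\Gamma$ be punctual, with $n\ge2$. If $p_1$ divides $f_\cC$, then $\cC$ is exceptional.
\end{prop}

\begin{proof}
Write $f_\cC=\tH_\lambda=p_1G$, with $\lambda$ as in \eqref{eq_hook}. By Corollary~\ref{cor_const}, a positive power of $q$ equals a positive power of $t$. By Lemma~\ref{lem_simple}, $q^it^j=1$ for some box $(i,j)\ne(0,0)$. These two relations are independent, so $\gamma$ has finite order $m$. Also $q,t\ne1$.

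Suppose $qt=1$. By \eqref{eq_hook}, no hook length of $\lambda$ is divisible by $m$. By the Murnaghan--Nakayama rule, $s_\lambda$ involves no $p_k$ with $m\mid k$. So \eqref{eq_schur} can be specialized, and it shows that $p_1\mid s_\lambda$. Then $p_1$ divides $\tH_\lambda(X;2,\frac12)$. Every partition is a $(2,\frac12)$-core, so this contradicts the first paragraph. Hence $qt\ne1$.

Put $\Delta_j=D_\lambda(q^j,t^j)-D_{(1)}(q^j,t^j)$. The partition $(1)$ is a core and $\tH_{(1)}=p_1$, so $\Delta_1\ne0$ by Lemma~\ref{lem_unique}. By \eqref{eq_test}, $(1)$ is then not a test partition, and \eqref{eq_rect} gives $t=-q$. As $q,t,qt\neq1$, we have $q^4\ne1$ and $m\ge6$.

Now $(2)$ and $(1,1)$ are test partitions, by \eqref{eq_rect}. We have $2\tH_{(2)}=(1+q)p_1^2+(1-q)p_2$ and $\xi_{(2)}+D_{(1)}(q,t)=-Mq$, together with the mirror formulas for $(1,1)$. Subtracting the equations \eqref{eq_test} for $\lambda$ and for $(1)$, we obtain
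\begin{align*}
(1+q)(\Delta_1^2-2Mq\Delta_1)+(1-q)\Delta_2&=0,\\
(1-q)(\Delta_1^2+2Mq\Delta_1)+(1+q)\Delta_2&=0.
\end{align*}
Eliminating $\Delta_2$ and dividing by $\Delta_1$ gives $\Delta_1=M(1+q^2)$. So $D_\lambda(q,t)=M(2+q^2)-1$. The weights of $\cE$ add up to $2+q^2$, so its partitions have the same value of $D$. Lemmas~\ref{lem_exc} and~\ref{lem_unique} show that $\cC=\cE$.
\end{proof}

\subsection{Proof of irreducibility}

\begin{proof}[Proof of Theorem~\ref{thm_irr}]
We argue by induction on $n$. Suppose $f=f_\cC=FG$ with $F,G$ nonconstant. By Proposition~\ref{prop_p1}, it suffices to show that $F$ or $G$ has degree $1$.

Assume first that one of $F^\row,G^\row$ is constant, say $F^\row$, and that one of $F^\col,G^\col$ is constant. By Corollary~\ref{cor_const}, the latter is $F^\col$. Then $\deg F=\hgt(F)=1$, as required.

In the remaining case we derive a contradiction. By symmetry we may assume that $F^\row$ and $G^\row$ are both nonconstant. By Proposition~\ref{prop_row}(iii) and induction, $\bar\cC$ is the exceptional component $\cE$. In particular $t=-q$ and $m\ge6$. Name the factors so that $F^\row\doteq p_1$ and $G^\row\doteq G_\cE$, and put $k=\wdt(f)\geq2$. Then $\deg G>m$ and $\hgt(f)\le\hgt(f_\cE)+1=4$, and
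\begin{equation}\label{eq_last}
\W(\cC)=\delta+[t]+[t^3]-[q]+\sum_{0\le i<k}[q^i].
\end{equation}
Since $\deg G>4\ge\hgt(G)$, the function $G^\col$ is nonconstant.

\emph{Case 1: $F^\col$ is constant.} By the mirror image of Corollary~\ref{cor_const} and by Lemma~\ref{lem_corner}, $\wdt(F)=1$ and $\partial(G)=0$. So $\hgt(G)=\hgt(G_\cE)=2$ and $q^{k-1}=t^2=q^2$. Thus $k=3+Na$ with $N\ge0$, and \eqref{eq_last} becomes
\[
\W(\cC)=\W(1,1,1,1)+\delta+N\,\W\big((a)\big).
\]
By Corollary~\ref{cor_fact}, this is impossible for a punctual component.

\emph{Case 2: $F^\col$ is nonconstant.} By induction $f^\col\doteq f_\cE\doteq f^\row$, so $k=\hgt(f)\le4$. Then $\deg F=\wdt(F)+1\le k<m$, and therefore $F^\col\doteq p_1$. By the mirror image of Proposition~\ref{prop_row}(iv), $F[1-u+(q-1)z]$ vanishes at $u=1$. Taking $z=q^{-1}$ shows that $F[1-u]$ vanishes at $u=q^{-1}$.

By Proposition~\ref{prop_row}(iv) with $z=0$, the polynomial $G[1-u]$ is divisible by $G_\cE[1-u]$, which also vanishes at $u=q^{-1}$. By \eqref{eq_ev}, the weight $q$ thus occurs at least twice in $\W(\cC)$. But $q$ differs from $1,q^2,q^3,t$ and $t^3$, because $t=-q$ and $q^4\ne1$. As $2\le k\le4$, it occurs only once in \eqref{eq_last}.
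\end{proof}

\section{Combinatorial consequences for finite groups}\label{sec_fin}

\subsection{A character formula in types $A$, $D$ and $E$}

Let $\Gamma\subset\SL$ be finite, with trivial character $\chi_0$ and standard character $\chi_{\mathrm{std}}$. For a character $d$ of $\Gamma$, put
\[
\wt_\Gamma(d)=\langle d,\chi_0\rangle-\tfrac12\big\langle d,(2\chi_0-\chi_{\mathrm{std}})d\big\rangle .
\]
This is the weight used in \cite[Section 2]{BP}, since it is invariant under the affine Weyl group action defined there and equals $r$ on $r$ times the regular character. As recalled there, the ideals $I$ for which $R/I$ has character $d$ form a component of dimension $2\wt_\Gamma(d)$ when $\wt_\Gamma(d)\ge0$, and all components arise in this way.

\begin{cor}\label{cor_char}
Let $I\in\Hi_n^\Gamma$, and let $\gamma\in\Gamma$ have order $m$ and eigenvalues $\zeta^{\pm1}$. For $i\in\ZZ/m\ZZ$, let $d_i$ be the multiplicity of the eigenvalue $\zeta^i$ of $\gamma$ on $R/I$, and put
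\[
r_\gamma=d_0-\tfrac12\sum_{i\in\ZZ/m\ZZ}(d_i-d_{i+1})^2 .
\]
There is a unique $m$-core $\kappa$ having, for each $i$, exactly $d_i-r_\gamma$ boxes $(j,k)$ with $j-k\equiv i$. One has
\[
\Fr_\gamma[\Pro^n_{|I}]=p_m^{\,r_\gamma}\;\zeta^{-n(\kappa)}\prod_{\square\in\kappa}\big(1-\zeta^{h(\square)}\big)\sum_\nu\frac{\chi^\kappa(\nu)}{z_\nu}\prod_i\frac{p_{\nu_i}}{1-\zeta^{\nu_i}} .
\]
Here $\nu$ runs over the partitions of $|\kappa|$ with no part divisible by $m$, $\chi^\kappa$ is the irreducible character of $\Sy_{|\kappa|}$, and $z_\nu$ is the order of the centralizer of a permutation of type $\nu$.
\end{cor}

\begin{proof}
Choose coordinates in which $\gamma$ acts with $(q,t)=(\zeta,\zeta^{-1})$. The component of $\Hi_n^{\langle\gamma\rangle}$ through $I$ has dimension $2r_\gamma$. By Remark~\ref{rmq_sl}, its general point consists of $r_\gamma$ free orbits and an isolated fixed point $I_\kappa$. By \eqref{eq_tan}, $I_\kappa$ is isolated exactly when $\kappa$ is an $m$-core, and then $\W(\kappa)$ determines $\kappa$. Corollary~\ref{cor_fact} gives $\Fr_\gamma[\Pro^n_{|I}]=p_m^{r_\gamma}\tH_\kappa$. Finally, $s_\kappa$ involves no $p_k$ with $m\mid k$, so we may put $q=\zeta$ in \eqref{eq_schur}.
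\end{proof}

Now let $\Gamma$ be a binary dihedral group, generated by a diagonal cyclic group and by the element $\omega\colon x\mapsto y,\ y\mapsto-x$. Let $\lambda$ be a symmetric partition of $n$. Let $V_+$ and $V_-$ be the multiplicity spaces in $\Pro^n_{|I_\lambda}$ of the trivial character and of the other linear character trivial on the diagonal subgroup. Bellamy and Paegelow determine the $\Sy_n$-module $V_+\oplus V_-$, and their last remark asks how it splits.

\begin{cor}\label{cor_D}
Let $N_0$ and $N_1$ be the numbers of boxes $(i,j)\in\lambda$ with $i+j$ even and odd respectively. Let $\epsilon\in\{0,1\}$ be the parity of the number of diagonal boxes. The Frobenius characteristic of $[V_+]-[V_-]$ is given by the formula of Corollary~\ref{cor_char} with $m=4$ and
\[
(d_0,d_1,d_2,d_3)=\tfrac12(N_0+\epsilon,\ N_1,\ N_0-\epsilon,\ N_1).
\]
In particular it does not depend on the order of $\Gamma$.
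\end{cor}

\begin{proof}
By orthogonality of characters, the characteristic is the average of $\Fr_\gamma[\Pro^n_{|I_\lambda}]$ over the nondiagonal elements $\gamma\in\Gamma$. These are all conjugate to $\omega$ under the diagonal torus, which fixes $I_\lambda$. Since $\omega$ sends $x^iy^j$ to $(-1)^jx^jy^i$, the traces of $\omega^{\pm1}$ and $\omega^2$ on $R/I_\lambda$ are $\epsilon$ and $N_0-N_1$. This gives the $d_i$.
\end{proof}

\subsection{The optimal number of free orbits}

Let $\Gamma\subset\GL$ be finite, and let $\Pi\in\cR_\Gamma$ be the class of the fiber at a free orbit. Suppose that $\bp$ consists of $s$ distinct free orbits and $g$ copies of the origin. Then $S_\bp\simeq\Sy_g\times\Gamma$, and induction from $S_\bp$ is multiplication by $\Pi^s$. So an identity of the shape found in \cite{BP}, with a virtual $S_\bp$-module allowed, exists exactly when $\Pi^s$ divides the class of the fiber.

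\begin{cor}\label{cor_opt}
Let $I\in\Hi_n^\Gamma$. For $\gamma\in\Gamma$, let $r_\gamma$ be the number of free $\langle\gamma\rangle$-orbits in a general point of the component of $\Hi_n^{\langle\gamma\rangle}$ through $I$. Then $\Pi^s$ divides $[\Pro^n_{|I}]$ in $\cR_\Gamma$ if and only if
\[
s\,|\Gamma|\le\ord(\gamma)\,r_\gamma\qquad\text{for all }\gamma\in\Gamma .
\]
\end{cor}

\begin{proof}
Let $m=\ord(\gamma)$. By Corollary~\ref{cor_fact}, $\Fr_\gamma(\Pi)=p_m^{|\Gamma|/m}$. The exact power of $p_m$ dividing $\Fr_\gamma[\Pro^n_{|I}]$ is $r_\gamma$. Indeed, the other block factors have degree less than $m$. Also, $p_m$ has width zero, so it does not divide the core factor, by Proposition~\ref{prop_row}(i). The inequalities therefore say that $\Fr_\gamma(\Pi^s)$ divides $\Fr_\gamma[\Pro^n_{|I}]$ for every $\gamma$, and they are necessary.

For the converse, write $\cR_\Gamma=\cR(\Gamma)[e_1,e_2,\dots]$, with $e_i$ the elementary symmetric functions. The coefficient of $e_1^{|\Gamma|}$ in $\Pi$ is the class of the $\Sy_{|\Gamma|}$-invariants, which is $1$. So $\Pi^s$ is monic in $e_1$, and Euclidean division by it commutes with each $\Fr_\gamma$. The remainder of $[\Pro^n_{|I}]$ is killed by every $\Fr_\gamma$, and hence is zero.
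\end{proof}

\begin{ex}
Let $\Gamma\subset\SL$ be finite and not cyclic, and let $d$ be the sum of the regular character and $2\chi_0+\chi_{\mathrm{std}}$. Then $\wt_\Gamma(d)=3-3=0$. So $d$ labels an isolated fixed point $I$ of $\Hi_{|\Gamma|+4}$, where the theorem of \cite{BP} gives no reduction. On each cyclic subgroup, however, $2\chi_0+\chi_{\mathrm{std}}$ restricts to $\W(2,2)$. Therefore
\[
[\Pro^{|\Gamma|+4}_{|I}]=\Pi\cdot Q,\qquad\text{where }\Fr_\gamma(Q)=\tH_{(2,2)}(X;\zeta,\zeta^{-1})
\]
for $\gamma$ with eigenvalues $\zeta^{\pm1}$. The coefficient of $s_{(2,2)}$ in $Q$ is $\mathrm{Sym}^2\chi_{\mathrm{std}}-\chi_0$, which is not a true character. Hence the quotient in Corollary~\ref{cor_opt} can be strictly virtual. We do not determine in general when it is the class of a module.
\end{ex}

\end{document}
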